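\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\leg{\genfrac(){.4pt}{}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}

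\title{CM points on $X_0(M,N)$ via quadratic forms modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark and Clark--Saia used isogeny volcanoes to find the residue fields, multiplicities and ramification indices of the CM points on $X_0(M,N)_{/\Q}$. They also proved that each such point has a single preimage on $X_1(M,N)$. We give a short proof of these results, including the determination of the primitive residue fields and primitive degrees. The proof classifies binary quadratic forms modulo $N$ under triangular substitutions. It treats all levels and all imaginary quadratic orders at once, including the orders in $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, and it describes the whole CM fiber by one formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main Results}
Fix positive integers $M \mid N$ and an order $\OO$ of discriminant $\Delta = \ff^2 \Delta_K$ in an imaginary quadratic field $K \subset \C$. The elliptic curves with CM by $\OO$ form a closed point $J_\Delta$ of $X(1)_{/\Q}$, and a closed point of a modular curve above $J_\Delta$ is a \textbf{$\Delta$-CM point}. For $\Delta_K \in \{-3,-4\}$, Clark and Saia \cite{CS22} compute the $\Delta$-CM points of $X_0(M,N)$, prove that the fibers of $X_1(M,N) \ra X_0(M,N)$ over them are connected, and find their primitive residue fields and degrees. They build on Clark's work \cite{Cl22} for $\Delta_K < -4$. We prove these three results for every $\Delta$, without using any result of either paper.

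For a prime $\ell$, write $n_\ell$ for the $\ell$-part of $n \in \Z^+$. Put $w \coloneqq \#\OO^\times$. For $d \in \Z^+$, put $\OO_d \coloneqq \Z + d\OO$ and
\[ \delta(d) \coloneqq d \prod_{\ell \mid d} \left(1 - \leg{\Delta}{\ell}\frac{1}{\ell}\right), \qquad
e(d) \coloneqq [\OO^\times : \OO_d^\times] = \begin{cases} 1 & \text{if } d = 1, \\ w/2 & \text{if } d > 1. \end{cases} \]
The \textbf{rational ring class field} and the \textbf{ring class field} of conductor $d\ff$ are
\[ \Q(d\ff) \coloneqq \Q(j(\C/\OO_d)), \qquad K(d\ff) \coloneqq K(j(\C/\OO_d)). \]
A \textbf{label} of level $N$ is a pair $(g,b)$, with $g$ a positive divisor of $N$ and $b \in \Z/2g\Z$, such that
\begin{equation}
\label{LABEL}
b^2 \equiv \Delta \pmod{4g} \quad \text{and} \quad \gcd\left(g,\ b,\ \frac{b^2-\Delta}{4g},\ \frac{N}{g}\right) = 1.
\end{equation}
It is \textbf{real} (for the pair $(M,N)$) if
\[ M \leq 2 \quad \text{and} \quad \gcd(Mg,N) \mid b. \]
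These conditions do not depend on the integer representing $b$. A real label has $b \in \{0,g\}$.

\begin{thm}
\label{FIBERTHM}
For $g \mid N$, let $r_g$ and $s_g$ be the numbers of real and of nonreal labels with first entry $g$, and put
\[ d_g \coloneqq \lcm(M,N/g), \qquad m_g \coloneqq M\varphi(M)\, \frac{\delta(N/g)}{\delta(d_g)}. \]
The $\Delta$-CM points of $X_0(M,N)_{/\Q}$ fall into disjoint sets indexed by the divisors $g$ of $N$. The set indexed by $g$ consists of
\begin{itemize}
\item[a)] $m_g r_g$ points with residue field isomorphic to $\Q(d_g\ff)$, and
\item[b)] $m_g s_g/2$ points with residue field isomorphic to $K(d_g\ff)$.
\end{itemize}
Each of these points has ramification index $e(d_g)$ over $X(1)$.
\end{thm}

\noindent
A closed formula for the number of labels is given in \S\ref{COUNTSEC}. The next result is \cite[Thm.~1.1]{CS22}.

\begin{thm}
\label{CONNTHM}
Let $P \in X_0(M,N)_{/\Q}$ be a $\Delta$-CM point. Exactly one closed point lies over $P$ under $\pi: X_1(M,N) \ra X_0(M,N)$. Moreover:
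\begin{itemize}
\item[a)] Suppose that $\Delta \in \{-3,-4\}$, $M = 1$, $N \geq 4$ and $P$ is elliptic, i.e., unramified over $X(1)$. Then over $P$ the map $\pi$ has ramification index $w/2$ and residual degree $\varphi(N)/w$.
\item[b)] In all other cases $\pi$ is inert over $P$.
\end{itemize}
\end{thm}

\noindent
Among the residue fields of the $\Delta$-CM points of $X_0(M,N)$, the \textbf{primitive} ones are those that are minimal with respect to field embeddings. The \textbf{primitive degrees} are the degrees of $\Delta$-CM points that are minimal with respect to divisibility. Let $G$ be the largest divisor of $N$ such that $\Delta$ is a square modulo $4G$, and put
\[ \Delta' \coloneqq \begin{cases} \Delta & \text{if $\Delta$ is odd or $4 \nmid N$,} \\ \Delta/2 & \text{if $4 \mid N$, $M = 1$ and $\Delta \equiv 12 \pmod{16}$,} \\ \Delta/4 & \text{otherwise,} \end{cases} \]
\[ B \coloneqq \lcm\left(M, \frac{N}{\gcd(N,\Delta')}\right), \qquad C \coloneqq \lcm\left(M,\frac{N}{G}\right). \]

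\begin{thm}
\label{PRIMTHM}
The following hold for the $\Delta$-CM points of $X_0(M,N)_{/\Q}$.
\begin{itemize}
\item[a)] Suppose that $M \geq 3$, or that $M = 2$ and $\Delta$ is odd. Then $K(C\ff)$ is the only primitive residue field, and its degree is the only primitive degree.
\item[b)] Otherwise, let $\Sigma$ be the set of primes $\ell$ with $\delta(B_\ell) \neq \delta(C_\ell)$.
\begin{itemize}
\item[(i)] If $\Sigma$ is empty, then $\Q(B\ff)$ is the only primitive residue field, and its degree is the only primitive degree.
\item[(ii)] If $\Sigma$ is nonempty, the primitive residue fields are $\Q(B\ff)$ and $K(C\ff)$. If every prime in $\Sigma$ is odd and divides $\ff$, their degrees are distinct and are the primitive degrees. If not, $[K(C\ff):\Q]$ is the only primitive degree.
\end{itemize}
\end{itemize}
\end{thm}

\noindent
This covers the case lists of \cite[\S 7]{CS22} and the results of \cite[\S\S 8.3--8.4]{CS22}. The odd primes in $\Sigma$ that divide $\ff$ are those in Case 1.5b of that paper.

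\subsection{Review of the volcanic proof}
The argument of \cite{Cl22,CS22} builds up the level in three steps.

\smallskip\noindent
\textbf{Step 1}: Points of $X_0(\ell^a)$ are read off from paths in an $\ell$-isogeny graph. This requires the action of complex conjugation on the graph, which is found case by case with the help of genus theory. At $j = 0$ and $1728$ the action depends on a real model, and in two cases the graph is replaced by a double cover.

\smallskip\noindent
\textbf{Step 2}: The prime powers are combined by means of fiber products and of tensor products of ring class fields. For $\Delta \in \{-3,-4\}$ the fiber is no longer a fiber product and the composita are too small, so further arguments with dual isogenies are needed.

\smallskip\noindent
\textbf{Step 3}: One passes from $X_0(N)$ to $X_0(M,N)$ by studying projective torsion fields and their behavior under twisting.

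\smallskip\noindent
The connectedness theorem is proved separately, by computing orders of Galois images.

\subsection{The proof by quadratic forms}
We work at level $(M,N)$ from the start. By the main theorem of complex multiplication, a $\Delta$-CM point over $K$ is a basis of $\OO/N\OO$, taken up to $(\OO/N\OO)^\times$ and up to triangular changes of basis (\S 2). We then record only the matrix of a generator of $\OO$ in this basis. This removes the group $(\OO/N\OO)^\times$, and with it the extra automorphisms at $j = 0$ and $1728$. What remains is a binary quadratic form modulo $N$, taken up to the substitutions
\[ [a,b,c] \mapsto [va,\ b+2ka,\ v^{-1}(c+kb+k^2a)], \qquad v \equiv 1,\ k \equiv 0 \pmod{M}. \]
The label is $(g, b \bmod 2g)$ with $g = \gcd(a,N)$, and for $M = 1$ it is a complete invariant (\S 3). Complex conjugation multiplies the form by $-1$, so whether a point is real is decided by one linear congruence (\S 4). Theorems \ref{FIBERTHM} and \ref{CONNTHM} then follow in a few lines (\S 5). Their proofs make no case distinction between split, inert and ramified primes, or between odd primes and $2$. Such distinctions arise only when we solve the congruence (\ref{LABEL}), in \S\ref{COUNTSEC} and \S 6.

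\subsection{Related work}
Several ingredients are known. The description of closed points of modular curves by double cosets is standard; see Terao \cite{Te24}, and Novak \cite{No26}, who derives from it an algorithm for counting rational CM points. The action of the full group $(\OO/N\OO)^\times$ was deduced from Shimura reciprocity by Stevenhagen \cite{St01}. Bourdon and Clark \cite{BC20} used it to classify the cyclic isogenies defined over $K(\ff)$, and the condition that $\Delta$ be a square modulo $4N$ appears there. Kwon \cite{Kw99} treated isogenies over $\Q(\ff)$. The dictionary between embeddings of quadratic orders and quadratic forms is classical, and so is the invariant $b \bmod 2N$ of a Heegner point \cite[\S I.1]{GKZ87}, which is the case $g = N$ of a label. The auxiliary isogenous curve in Proposition \ref{REALFIELD} is adapted from \cite[Prop.~8.2]{CS22}. What we add is the classification of all the double cosets by means of labels, the criterion for a double coset to be real, and the resulting proofs and formulas.

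\section{Ring Class Fields and the Galois Action}

\subsection{Modular curves}
Let $H$ be a subgroup of $\GL_2(\Z/N\Z)$ containing $-1$. We use the standard description of $X(H)_{/\Q}$ \cite[\S IV.3]{DR73}. Its noncuspidal complex points are the isomorphism classes of pairs $(E,\beta H)$, where $E_{/\C}$ is an elliptic curve and $\beta: (\Z/N\Z)^2 \ra E[N]$ is an isomorphism. An element $\sigma \in \Aut(\C)$ sends $(E,\beta H)$ to $(E^\sigma,\sigma\beta H)$. The ramification index of $(E,\beta H)$ over $X(1)$ is the size of the $\Aut(E)$-orbit of the coset $\beta H$.

The curve $X_0(M,N)$ comes from the group $H_0(M,N)$ of upper triangular matrices that are scalar modulo $M$. The curve $X_1(M,N)$ comes from the subgroup $H_1(M,N)$ of those with upper left entry $\pm 1$. Thus
\begin{equation}
\label{INDICES}
[H_0(1,N):H_0(M,N)] = M\varphi(M), \qquad [H_0(M,N):H_1(M,N)] = \max(1,\varphi(N)/2).
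\end{equation}

\subsection{Complex multiplication}
We use the following classical facts \cite[Cor.~7.28, Thm.~11.1, Prop.~13.2]{Co89}. The $j$-invariants of the curves with CM by $\OO_d$ are the conjugates of the real algebraic number $j(\C/\OO_d)$, and
\begin{equation}
\label{CLASSNO}
[K(d\ff):K(\ff)] = \delta(d)/e(d).
\end{equation}
Note that $\Q(d\ff) = K(d\ff) \cap \R$ has index $2$ in $K(d\ff)$. The Artin map $s \mapsto [s,K]$ from the finite id\`eles of $K$ to $\Gal(K^{\mathrm{ab}}/K)$ is surjective and is trivial on $K^\times$. Our only other input is the main theorem of complex multiplication.

\begin{thm}[{\cite[Thm.~5.4]{Sh71}}]
\label{SHIMURA}
Let $\Lambda$ be a lattice in $K$, and let $\xi: \C/\Lambda \ra E(\C)$ be an isomorphism onto an elliptic curve. Suppose that $\sigma \in \Aut(\C/K)$ restricts to $[s,K]$ on $K^{\mathrm{ab}}$. Then there is an isomorphism $\xi': \C/s^{-1}\Lambda \ra E^\sigma(\C)$ such that $\sigma(\xi(z)) = \xi'(s^{-1}z)$ for all $z \in K/\Lambda$.
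\end{thm}

\noindent
From now on $E = \C/\OO$, and we identify $\OO/N\OO$ with $E[N]$ by $z \mapsto z/N$. Let $\Omega$ be the set of isomorphisms $\beta: (\Z/N\Z)^2 \ra \OO/N\OO$. The group $U \coloneqq (\OO/N\OO)^\times$ acts on $\Omega$ on the left, and so does complex conjugation, written $\beta \mapsto \overline{\beta}$. Let $[\beta]$ denote the point $(E,\beta H)$. The complex points of $X(H)$ above $j(E)$ are then the elements of $\OO^\times \backslash \Omega/H$.

Put $\Oh \coloneqq \OO \otimes \widehat{\Z}$ and $\Oh_d \coloneqq \OO_d \otimes \widehat{\Z}$. The group $\Oh^\times$ acts on $\Omega$ through its quotient $U$. We call $u \in \Oh^\times$ a \textbf{multiplier} of $\sigma \in \Aut(\C/K)$ if $\sigma$ restricts to $[u^{-1},K]$. Every $u$ is a multiplier of some $\sigma$. If $u$ is a multiplier of $\sigma$, then so is $\zeta u$ for every $\zeta \in \OO^\times$.

\begin{lemma}
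\label{RECIP}
Let $\sigma \in \Aut(\C/K)$, $\beta \in \Omega$ and $d \in \Z^+$.
\begin{itemize}
\item[a)] The automorphism $\sigma$ is trivial on $K(d\ff)$ if and only if it has a multiplier in $\Oh_d^\times$.
\item[b)] If $u$ is a multiplier of $\sigma$, then $\sigma[\beta] = [u\beta]$.
\item[c)] Complex conjugation sends $[\beta]$ to $[\overline{\beta}]$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\sigma$ restrict to $[s,K]$. By Theorem \ref{SHIMURA} it sends $j(\C/\OO_d)$ to $j(\C/s^{-1}\OO_d)$. These are equal if and only if $\lambda s^{-1}\OO_d = \OO_d$ for some $\lambda \in K^\times$, that is, $\lambda s^{-1} \in \Oh_d^\times$. In that case $\lambda s^{-1}$ is a multiplier. Conversely, given a multiplier $u \in \Oh_d^\times$, take $s = u^{-1}$. \\
b) Apply Theorem \ref{SHIMURA} with $\Lambda = \OO$ and $s = u^{-1}$. Since $u\OO = \OO$, the map $\xi'$ is an isomorphism from $(E,u\beta)$ to $(E^\sigma,\sigma\beta)$. \\
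c) Since $\overline{\OO} = \OO$, the Weierstrass model of $\C/\OO$ is real, and its parametrization by $(\wp,\wp')$ commutes with complex conjugation.
\end{proof}

\noindent
By part a), if $d \mid d'$ then $K(d\ff) \subseteq K(d'\ff)$, and hence $\Q(d\ff) \subseteq \Q(d'\ff)$.

\begin{cor}
\label{COSETS}
The $\Delta$-CM points $P$ of $X(H)_{/\Q}$ correspond bijectively to the orbits of complex conjugation on $U \backslash \Omega/H$. The field $\Q(P)$ contains $K$ if and only if the orbit has two elements.
\end{cor}
\begin{proof}
The points $P$ correspond to the orbits of $\Aut(\C/\Q(\ff))$ on the complex points above $j(E)$. This group is generated by complex conjugation and the index $2$ subgroup $\Aut(\C/K(\ff))$. By Lemma \ref{RECIP}, the orbits of the subgroup are the double cosets $U\beta H$. An orbit of the whole group splits into two orbits of the subgroup exactly when its stabilizers lie in the subgroup, i.e., when $\Q(P)$ contains $K$.
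\end{proof}

\section{Quadratic Forms Modulo $N$}

\subsection{The form of a level structure}
Let $\QQ$ be the set of triples $[a,b,c]$, with $a,c \in \Z/N\Z$ and $b \in \Z/2N\Z$, such that
\[ b^2 - 4ac \equiv \Delta \pmod{4N}, \qquad \gcd(a,b,c,N) = 1. \]
We call these triples \textbf{forms}. Write $\OO = \Z[\tau]$ with $\tau = \frac{\Delta + \sqrt{\Delta}}{2}$, and for $\beta \in \Omega$ let $T_\beta \coloneqq \beta^{-1}\tau\beta$ be the matrix of multiplication by $\tau$. It has trace $\Delta$. Any matrix over $\Z/N\Z$ of trace $\Delta$ is uniquely of the shape
\begin{equation}
\label{MATRIX}
T = \begin{pmatrix} \frac{\Delta - b}{2} & -c \\ a & \frac{\Delta+b}{2} \end{pmatrix}, \qquad a,c \in \Z/N\Z, \quad b \in \Z/2N\Z, \quad b \equiv \Delta \pmod 2.
\end{equation}
The \textbf{form of $\beta$} is the triple $[a,b,c]$ attached in this way to $T_\beta$.

\begin{lemma}
\label{FORMS}
Sending $\beta$ to its form gives a bijection $U \backslash \Omega \ra \QQ$. Under this bijection:
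\begin{itemize}
\item[a)] Complex conjugation acts by $[a,b,c] \mapsto [-a,-b,-c]$.
\item[b)] The $H_0(M,N)$-orbit of $[a,b,c]$ consists of the forms
\begin{equation}
\label{ACTION}
[va,\ b+2ka,\ v^{-1}(c+kb+k^2a)]
\end{equation}
with $v \in (\Z/N\Z)^\times$, $k \in \Z/N\Z$, $v \equiv 1 \pmod M$ and $k \equiv 0 \pmod M$.
\end{itemize}
\end{lemma}
\begin{proof}
The two conditions defining $\QQ$ say that the matrix (\ref{MATRIX}) has determinant $\frac{\Delta^2-\Delta}{4} = \tau\overline{\tau}$ and is nonscalar modulo every prime $\ell \mid N$. Both hold for $T_\beta$. Conversely, suppose that they hold for $T$. Choose a vector $z$ that is not an eigenvector of $T$ modulo any $\ell \mid N$, so that $z, Tz$ is a basis of $(\Z/N\Z)^2$. Define $\beta$ by $z \mapsto 1$, $Tz \mapsto \tau$. Then $T_\beta = T$ by Cayley--Hamilton. Finally, $T_\beta = T_{\beta'}$ if and only if $\beta'\beta^{-1}$ is $\OO$-linear, i.e., lies in $U$. \\
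a) Since $\overline{\tau} = \Delta - \tau$, we have $T_{\overline{\beta}} = \Delta - T_\beta$. \\
b) We have $T_{\beta h} = h^{-1}T_\beta h$. Up to scalars, the elements of $H_0(M,N)$ are the matrices $h = \left(\begin{smallmatrix} v & k \\ 0 & 1 \end{smallmatrix}\right)$ with $v$ and $k$ as stated. Multiplying out gives (\ref{ACTION}).
\end{proof}

\subsection{The residue field over $K$}

\begin{prop}
\label{STAB}
Let $H = H_0(M,N)$, and let $\beta \in \Omega$ have form $[a,b,c]$. Put $g \coloneqq \gcd(a,N)$ and $d \coloneqq d_g$.
\begin{itemize}
\item[a)] The stabilizer of $\beta H$ in $\Oh^\times$ is $\Oh_d^\times$. The $U$-orbit of $\beta H$ has $\delta(d)$ elements.
\item[b)] The point $[\beta]$ has ramification index $e(d)$ over $X(1)$.
\item[c)] We have $K([\beta]) = K(d\ff)$.
\end{itemize}
\end{prop}
\begin{proof}
a) Let $x + y\tau \in \Oh^\times$, with $x,y \in \widehat{\Z}$. It fixes $\beta H$ if and only if $x + yT_\beta \in H$, that is,
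\[ ya \equiv 0 \pmod N, \qquad yb \equiv yc \equiv 0 \pmod M. \]
Since $M \mid N$ and $\gcd(a,b,c,M) = 1$, this says that $y$ is divisible by $N/g$ and by $M$. So the stabilizer is $\Oh^\times \cap \Oh_d = \Oh_d^\times$. This is the preimage of $(\Z/d\Z)^\times$ under the surjection $\Oh^\times \ra (\OO/d\OO)^\times$. The target has order $\varphi(d)\delta(d)$, so the index is $\delta(d)$. \\
b) By part a), the $\OO^\times$-orbit of $\beta H$ has $[\OO^\times:\OO_d^\times]$ elements. \\
c) If $\sigma \in \Aut(\C/K)$ fixes $[\beta]$, then it fixes $j(E)$, so it has a multiplier $u$. Then $\zeta u \beta H = \beta H$ for some $\zeta \in \OO^\times$, so the multiplier $\zeta u$ lies in $\Oh_d^\times$. Conversely, any $\sigma$ with a multiplier in $\Oh_d^\times$ fixes $[\beta]$. Now apply Lemma \ref{RECIP}a).
\end{proof}

\subsection{The label of a form}

\begin{prop}
\label{LABELS}
The map $[a,b,c] \mapsto (g,\ b \bmod 2g)$, where $g = \gcd(a,N)$, induces a bijection from $\QQ/H_0(1,N)$ to the set of labels of level $N$.
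\end{prop}
\begin{proof}
By (\ref{ACTION}) the map is constant on orbits. Fix $g \mid N$ and an integer $b$, and put $n \coloneqq N/g$. Any $a$ with $\gcd(a,N) = g$ is a unit multiple of $g$ in $\Z/N\Z$. So by (\ref{ACTION}), every orbit that maps to $(g,\ b \bmod 2g)$ contains a form $[g,b,c]$.

The triple $[g,b,c]$ is a form if and only if
\[ c_0 \coloneqq \frac{b^2 - \Delta}{4g} \in \Z, \qquad c \equiv c_0 \pmod n, \qquad \gcd(g,b,c) = 1. \]
The congruence determines $c$ modulo the primes dividing $n$ and leaves it free modulo the other primes dividing $N$. Hence such a $c$ exists if and only if $(g,b)$ is a label.

It remains to show that two forms $[g,b,c]$ and $[g,b,c']$ lie in one orbit. By (\ref{ACTION}) it is enough to find a unit $v \equiv 1 \pmod n$ and an element $k \equiv 0 \pmod n$ of $\Z/N\Z$ with
\[ vc' = c + kb. \]
We solve this modulo each $N_\ell$, using $c \equiv c' \pmod n$. If $\ell \nmid g$, take $(v,k) = (1,0)$. If $\ell \nmid b$, take $(v,k) = (1,(c'-c)/b)$. Otherwise $c$ and $c'$ are units modulo $N_\ell$, and we take $(v,k) = (c/c',0)$.
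\end{proof}

\section{Action of Complex Conjugation on Forms}

\begin{prop}
\label{REALITY}
Complex conjugation preserves the $H_0(M,N)$-orbit of a form if and only if the label of the form is real.
\end{prop}
\begin{proof}
Suppose that (\ref{ACTION}) equals $[-a,-b,-c]$. Reducing modulo $M$ gives $2a \equiv 2b \equiv 2c \equiv 0 \pmod M$, so $M \leq 2$. The middle entry gives
\begin{equation}
\label{LINEAR}
b + ka \equiv 0 \pmod N, \qquad k \equiv 0 \pmod M,
\end{equation}
and this is solvable in $k$ exactly when $\gcd(Mg,N) \mid b$. Conversely, suppose that $M \leq 2$ and that $k$ solves (\ref{LINEAR}). Then $v = -1$ is allowed, and (\ref{ACTION}) becomes $[-a,-b,-c]$.
\end{proof}

\noindent
The next result identifies the residue field in the real case.

\begin{prop}
\label{REALFIELD}
In the notation of Proposition \ref{STAB}, the field $\Q([\beta])$ is $K(d\ff)$ if it contains $K$, and is isomorphic to $\Q(d\ff)$ otherwise.
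\end{prop}
\begin{proof}
By Proposition \ref{STAB}c), and because $[K(d\ff):\Q(d\ff)] = 2$, it suffices to find in $\Q([\beta])$ the $j$-invariant of a curve with CM by $\OO_d$.

Let $D$ be a subgroup of $\OO/N\OO = E[N]$ that is stable under $\beta H \beta^{-1}$. If $\sigma \in \Aut(\C)$ fixes $[\beta]$, then $(E^\sigma,\sigma D) \cong (E,D)$. Hence $j(E/D) \in \Q([\beta])$. Also $E/D \cong \C/\Lambda$, where $\Lambda$ is the preimage of $D$ in $\OO$.

Since $H$ is triangular and is scalar modulo $M$, two such subgroups are
\[ D_1 \coloneqq \langle \beta(1,0) \rangle, \qquad D_2 \coloneqq \langle N/M \rangle. \]
Let $\Lambda_1$ and $\Lambda_2$ be their preimages. An element $x + y\tau$ of $\OO$ preserves $\Lambda_1$ if and only if $ya \equiv 0 \pmod N$, and $\Lambda_2 = \frac{N}{M}\OO_M$. Therefore
\begin{equation}
\label{TARGET}
\OO \cap \End(\C/\Lambda_1) = \OO_{N/g}, \qquad \End(\C/\Lambda_2) = \OO_M.
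\end{equation}
So the two orders $\End(\C/\Lambda_i)$ intersect in $\OO_d$, i.e., their conductors $\ff_1$ and $\ff_2$ have least common multiple $d\ff$.

For each $\ell \mid N$ choose $i(\ell) \in \{1,2\}$ with $\ord_\ell(\ff_{i(\ell)}) = \ord_\ell(d\ff)$, and let $D$ be the sum over $\ell$ of the $\ell$-primary part of $D_{i(\ell)}$. This is again a stable subgroup. Its preimage $\Lambda$ has the same $\ell$-adic completion as $\Lambda_{i(\ell)}$ if $\ell \mid N$, and as $\OO$ if $\ell \nmid N$. The $\ell$-part of the conductor of $\End(\C/\Lambda)$ depends only on $\Lambda \otimes \Z_\ell$, so $\End(E/D) = \OO_d$.
\end{proof}

\section{CM Points on $X_0(M,N)_{/\Q}$ and $X_1(M,N)_{/\Q}$}

\subsection{The fiber of $X_0(M,N) \ra X(1)$}

\begin{proof}[Proof of Theorem \ref{FIBERTHM}]
Put $H = H_0(M,N)$ and $H' = H_0(1,N)$. By Lemma \ref{FORMS} and Proposition \ref{LABELS}, the double cosets $U\beta H'$ correspond to the labels. By Proposition \ref{STAB}a), the one with label $(g,b)$ is a union of $\delta(N/g)$ cosets of $H'$. By (\ref{INDICES}) it is therefore a union of $M\varphi(M)\delta(N/g)$ cosets of $H$. Every $U$-orbit on these has $\delta(d_g)$ elements, so exactly $m_g$ elements of $U \backslash \Omega/H$ have label $(g,b)$.

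Complex conjugation preserves $g$. By Proposition \ref{REALITY}, it fixes the $m_g r_g$ double cosets with real label and pairs off the other $m_g s_g$. Corollary \ref{COSETS} and Proposition \ref{REALFIELD} now give the closed points and their residue fields, and Proposition \ref{STAB}b) gives the ramification indices.
\end{proof}

\subsection{The fibers of $X_1(M,N) \ra X_0(M,N)$}

\begin{proof}[Proof of Theorem \ref{CONNTHM}]
Write $H_i$ for $H_i(M,N)$. Every element of $H_0$ is a scalar times an element of $H_1$, and $U$ contains the scalars. Hence
\[ U\beta H_1 = U\beta H_0 \quad \text{for all } \beta \in \Omega. \]
By Corollary \ref{COSETS}, exactly one point $P_1$ lies over $P$. Its ramification index and residual degree over $P$ have product $\deg \pi = \max(1,\varphi(N)/2)$, so it remains to find the ramification index. We may assume that $N \geq 4$, since otherwise $\deg \pi = 1$.

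No ramification index over $J_\Delta$ exceeds $w/2$. So if $P$ has index $w/2$ over $X(1)$, then $\pi$ is unramified at $P_1$, hence inert over $P$. Otherwise Theorem \ref{FIBERTHM} gives $w > 2$ and $d_g = 1$, so $M = 1$ and $P$ is elliptic. This is case a). Let $\beta$ represent $P_1$. If $\zeta \in \OO^\times$ fixes $\beta H_1$, then one of $\zeta \pm 1$ kills the point $\beta(1,0)$ of order $N \geq 4$. For $\zeta \neq \pm 1$ these are isogenies of degree $|\zeta \pm 1|^2 \leq 3$, which is impossible. So $P_1$ has index $w/2$ over $X(1)$, and hence over $P$.
\end{proof}

\subsection{Counting labels}
\label{COUNTSEC}

\begin{lemma}
\label{CRT}
The map $(g,b) \mapsto (g_\ell,\ b \bmod 2g_\ell)_{\ell \mid N}$ is a bijection from labels of level $N$ to tuples of labels of the levels $N_\ell$. A label is real for $(M,N)$ if and only if each component is real for $(M_\ell,N_\ell)$.
\end{lemma}
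\begin{proof}
The second entries all have the parity of $\Delta$, so they glue uniquely by the Chinese Remainder Theorem. The congruence $b^2 \equiv \Delta$ holds modulo $4g$ if and only if it holds modulo every $4g_\ell$. The remaining conditions can be checked one prime at a time, because $\frac{b^2-\Delta}{4g}$ and $\frac{b^2-\Delta}{4g_\ell}$ have the same $\ell$-adic valuation.
\end{proof}

\begin{prop}
\label{COUNT}
Let $\ell$ be prime, and put $L \coloneqq \ord_\ell(\ff)$ and $\chi \coloneqq \leg{\Delta_K}{\ell}$.
\begin{itemize}
\item[a)] The number of $b \in \Z/2\ell^i\Z$ with $b^2 \equiv \Delta \pmod{4\ell^i}$ is
\[ \rho_i(\Delta) = \begin{cases} \ell^{\lfloor i/2 \rfloor} & \text{if } i \leq 2L, \\ (1+\chi)\ell^L & \text{if } i = 2L+1, \\ \chi(1+\chi)\ell^L & \text{if } i \geq 2L+2. \end{cases} \]
\item[b)] Let $0 \leq i \leq \alpha$. The number of labels of level $\ell^\alpha$ with $g = \ell^i$ is $\rho_i(\Delta) - \rho_{i-1}(\Delta/\ell^2)$ if $0 < i < \alpha$ and $L \geq 1$, and is $\rho_i(\Delta)$ otherwise.
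\end{itemize}
\end{prop}
\begin{proof}
a) Let $\Z[\omega]$ be the maximal order of $K$, and write $b = \Tr(x - \ff\omega)$. Then $b^2 - \Delta = 4\Nm(x - \ff\omega)$, so we are counting the $x \in \Z_\ell/\ell^i\Z_\ell$ with $\ell^i \mid \Nm(x-\ff\omega)$. If $\ord_\ell(x) < L$, this norm has valuation $2\ord_\ell(x)$. Otherwise $x = \ff y$ with $y \in \Z_\ell$, and the norm is $\ff^2\Nm(y-\omega)$. So for $i \leq 2L$ the condition is $\ord_\ell(x) \geq i/2$. For $i > 2L$ the count is $\ell^L$ times the number of roots of $\Nm(y - \omega)$ modulo $\ell^{i-2L}$. These roots correspond to the ring homomorphisms $\Z[\omega] \ra \Z/\ell^{i-2L}\Z$. There are $1+\chi$ of them if $i = 2L+1$, and $\chi(1+\chi)$ if $i \geq 2L+2$. \\
b) A solution $b$ fails to give a label exactly when $0 < i < \alpha$ and $\ell$ divides both $b$ and $\frac{b^2-\Delta}{4\ell^i}$. The two divisibilities say that $L \geq 1$ and that $b = \ell b'$ with $b' \in \Z/2\ell^{i-1}\Z$ and $(b')^2 \equiv \Delta/\ell^2 \pmod{4\ell^{i-1}}$.
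\end{proof}

\begin{remark}
The compilation across prime powers in \cite[\S 8]{CS22} can be read off from Lemma \ref{CRT}, because the map $X_0(M,N) \ra X_0(M_\ell,N_\ell)$ reduces $T_\beta$ modulo $N_\ell$. Thus $d_g$ is the product of its analogues at the levels $(M_\ell,N_\ell)$, and $\Q(P)$ contains $K$ if and only if the residue field of some image of $P$ does. For $M = 1$, the closed points are the labels up to $b \mapsto -b$. So if we prescribe a $\Delta$-CM point on each $X_0(N_\ell)$, and $s$ of them have residue field containing $K$, then $2^{\max(s-1,0)}$ points of $X_0(N)$ lie over all of them.
\end{remark}

\begin{example}
Let $\Delta \in \{-3,-4\}$. The gcd condition in (\ref{LABEL}) is then automatic. By (\ref{TARGET}), the target of the cyclic $N$-isogeny has CM by the order of conductor $N/g$, so $\ord_\ell(N/g)$ is the number of descending edges in the language of \cite{CS22}. A label is nonreal exactly when one of the following holds:
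\begin{itemize}
\item $M \geq 3$, or $M = 2$ and $\Delta = -3$;
\item a prime that splits in $K$ divides $g$;
\item $M = 2$, $\Delta = -4$, $g$ is even and $4 \mid N$.
\end{itemize}
This recovers \cite[Thms.~8.3 and 8.6]{CS22}.

For instance, take $\Delta = -4$ and $(M,N) = (2,20)$. The labels are $(1,0)$, $(2,2)$, $(5,\pm 4)$ and $(10,\pm 6)$. Only the first is real, and each has $m_g = 2$. We get two points with residue field $\Q(20)$, one with $K(10)$, two with $K(4)$ and two with $K(2)$, all of ramification index $2$. As a check, $2(2 \cdot 8 + 8 + 2 \cdot 4 + 2 \cdot 2) = 72$ is the degree of $X_0(2,20) \ra X(1)$.
\end{example}

\begin{remark}
The multiplicity formula printed in \cite[Cor.~8.8]{CS22} omits a factor of $\frac{1}{2}$ in some cases where a real point of $X_0(N)$ has nonreal preimages. For $\Delta = -4$ and $M = N = 3$ it gives $6$ points, whereas Theorem \ref{FIBERTHM} gives $3$. Each point has degree $4$ and ramification index $2$, and $X_0(3,3) \ra X(1)$ has degree $24$, so $3$ is correct.
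\end{remark}

\section{Primitive Residue Fields and Primitive Degrees}

\begin{lemma}
\label{MINIMA}
Let $B$ and $C$ be as in Theorem \ref{PRIMTHM}.
\begin{itemize}
\item[a)] Every label has $C \mid d_g$, and some label has $d_g = C$.
\item[b)] Real labels exist if and only if $M = 1$, or $M = 2$ and $\Delta$ is even. In that case every real label has $B \mid d_g$, and some real label has $d_g = B$.
\end{itemize}
\end{lemma}
\begin{proof}
If $M = 2$ and $\Delta$ is odd, then $b$ is odd and $\gcd(Mg,N)$ is even, so no label is real. For the other assertions, Lemma \ref{CRT} lets us assume that $N > 1$ is a power of a prime $\ell$. We look for the largest possible $g$. \\
a) Every label has $g \mid G$. If $b^2 \equiv \Delta \pmod{4G}$, then either $G = N$ or, by maximality of $G$, the integer $\frac{b^2-\Delta}{4G}$ is prime to $\ell$. So $(G,b)$ is a label. \\
b) We must show that the largest $g$ in a real label is $g' \coloneqq \gcd(N,\Delta')$. \\
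Case 1: Suppose that $\ell$ or $\Delta$ is odd. Then $M = 1$, and $g' = \gcd(N,\Delta)$ is odd. A real label has $g \mid b$, so $g \mid \Delta$. Conversely, take $b \in \{0,g'\}$ with the parity of $\Delta$. Then $b^2 \equiv \Delta \pmod{4g'}$, and if $1 < g' < N$ then $\ord_\ell(b^2-\Delta) = \ord_\ell(g')$. So $(g',b)$ is a real label. \\
Case 2: Suppose that $N = 2$ and $\Delta$ is even. Then $g' = 2$, and one of $(2,0)$ and $(2,2)$ is a real label. \\
Case 3: Suppose that $4 \mid N$ and $\Delta = -4n$. Then $(\gcd(N,n),0)$ is a real label. A real label with $g \nmid n$ must have $b = g$ and $\frac{g}{4} + \frac{n}{g} \in \Z$, which forces $g = 2$ and $n$ odd. For odd $n$, the pair $(2,2)$ is a label if and only if $\frac{1+n}{2}$ is odd, i.e., $\Delta \equiv 12 \pmod{16}$. It is real if and only if $M = 1$. This is the case $\Delta' = \Delta/2$, in which $g' = 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PRIMTHM}]
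a) There are no real labels. By Theorem \ref{FIBERTHM} and Lemma \ref{MINIMA}, the field $K(C\ff)$ occurs as a residue field and embeds in all the others. \\
b) Step 1: By the same results, $C \mid B$, the field $\Q(B\ff)$ occurs, and every residue field contains a copy of $\Q(B\ff)$ or of $K(C\ff)$. Put
\[ t \coloneqq [K(B\ff):K(C\ff)]. \]
If $t = 1$, then $\Q(B\ff)$ embeds in every residue field. Suppose that $t > 1$. Then $B \nmid C$, so a label with $d_g = C$ is nonreal and $K(C\ff)$ occurs. This field does not embed in the real field $\Q(B\ff)$. An embedding in the other direction would extend to $K \otimes_{\Q} \Q(B\ff) \cong K(B\ff)$, contradicting $t > 1$. So there are exactly two primitive residue fields. Their degrees are $th$ and $2h$, where $h = [\Q(C\ff):\Q]$. Both degrees are primitive if $t$ is odd, and $2h$ is the only primitive degree if $t$ is even.

It remains to show that $t = 1$ if and only if $\Sigma$ is empty, and that $t$ is odd if and only if every prime in $\Sigma$ is odd and divides $\ff$. \\
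Step 2: By (\ref{CLASSNO}) we have
\[ t = \frac{e(C)}{e(B)} \prod_{\ell \in \Sigma} t_\ell, \qquad t_\ell \coloneqq \frac{\delta(B_\ell)}{\delta(C_\ell)} \in \Z^{\geq 2}. \]
Let $\ell$ be odd. If $\ell$ does not split in $K$, Proposition \ref{COUNT}a) gives $G_\ell = \gcd(N_\ell,\Delta)$, so $B_\ell = C_\ell$. If $\ell$ splits in $K$, it gives $C_\ell = 1$. So for odd $\ell \in \Sigma$, the factor $t_\ell$ is the odd number $B_\ell$ if $\ell \mid \ff$, and is the even number $\varphi(B_\ell)$ if $\ell \nmid \ff$.

Now let $\ell = 2$. If $\Delta \equiv 5 \pmod 8$, then $B_2 = C_2 = N_2$. Otherwise $\delta$ sends powers of $2$ to powers of $2$. So $t_2$ is even whenever $2 \in \Sigma$. This proves both claims when $e(B) = e(C)$. \\
Step 3: If $e(B) \neq e(C)$, then $\Delta \in \{-3,-4\}$ and $C = 1 < B$. Thus $M = 1$ and $\Delta$ is a square modulo $4N$. It follows that $N$ is odd if $\Delta = -3$, and that $4 \nmid N$ if $\Delta = -4$. In both cases $B$ is odd. By Step 2, each prime dividing $B$ splits in $K$, so it is $1$ modulo $w$ and lies in $\Sigma$. These primes do not divide $\ff = 1$, and $t = 2\varphi(B)/w$ is even. So both claims hold in this case too.
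\end{proof}

\end{document}
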